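# Universal search and stop beyond first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A target with an unknown observation law occupies one of $M$ locations, or is absent. Nitinawarat and Veeravalli showed that it can be located with error probability $e^{-L}$ in $(1+o(1))L/I$ expected samples, where $I$ is the divergence of the target law from the known noise law. On an alphabet of $d+1$ letters, we show that the optimal universal cost is $(L+\frac d2\log L+\Theta(M))/I$. Both the upper and the lower bound are non-asymptotic. For fixed $M$ we determine the optimal average cost up to an additive $o(1)$. Our scheme also attains the optimal miss exponent for every target law, and we characterize the second-order behaviour of the miss probability exactly.

## 1. The problem and previous results

Let $\mathcal Y$ have $d+1\ge2$ letters, and let $q$ be a known law of full support on $\mathcal Y$ (it is called $\pi$ in [1]). Let $\mathcal P$ be the set of full-support laws $\mu\ne q$, with Lebesgue measure $d\mu$ on any $d$ of the coordinates. Put
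$$I=I(\mu)=D(\mu\|q),\qquad J=J(\mu)=D(q\|\mu).$$

Under $P_0$ all $M$ locations produce independent samples from $q$. Under $P_{i,\mu}$ location $i$ produces samples from $\mu$ instead. A *scheme* does not know $\mu$. It chooses locations $U_1,U_2,\dots$ adaptively, possibly at random, stops after $N$ samples, and outputs $\delta\in\{0,\dots,M\}$. We set $\delta=0$ if $N=\infty$. Let $N_i$ be the number of samples taken at $i$, and define
$$\bar n(\mu)=\frac1M\sum_iE_{i,\mu}N,\qquad \beta(\mu)=\max_iP_{i,\mu}(\delta=0),$$
$$P_{\max}(\mu)=\max\{P_0(\delta\ne0),\ \max_iP_{i,\mu}(\delta\ne i)\},\qquad L_\mu=-\log P_{\max}(\mu).$$
Even if $\mu$ is known, Wald's identity and data processing give the classical bounds
$$I\,E_{i,\mu}N\ge P_{i,\mu}(\delta=i)\log\frac1{P_0(\delta\neq0)}-\log2,\qquad \frac JM E_0N\ge P_0(\delta=0)\log\frac1{\beta(\mu)}-\log 2.\tag{1}$$

**First-order results.** The main theorem of [1] gives schemes with $I\,E_{i,\mu}N\le(1+o(1))L_\mu$ for every $\mu\in\mathcal P$. It gives no bound on $E_0N$. Later work proves first-order optimality for parametric composite search [2], for separated nonparametric classes [3], and for bandit identification in general dominated models [4]. Non-asymptotic bounds for the related 1-identification problem hold up to multiplicative factors [5].

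**Higher-order results.** For a single stream and a one-parameter family, Pollak [6] found the minimax cost $L+\frac12\log L+O(1)$. Fellouris and Tartakovsky [7] sharpened this to $o(1)$. Farrell [8] found the iterated-logarithm cost of alternatives close to the null. For finitely many simple hypotheses there are higher-order results with experimental design [9, 10] and without it [11, 12, 13]. Expected Gaussian maxima already appear in [11]. The paper [14] treats composite tests under a tail constraint on $N$.

To my knowledge, no term beyond the first was known for universal search with $M\ge2$, whether the target is present or absent.

## 2. New results

Except in Sections 6 and 7, the positive constants $c,C,C_1,L_0$ depend only on $q$. The values of $c$ and $C$ may change between occurrences. With $|\cdot|$ the Euclidean norm, put
$$\lambda=\lambda(\mu)=\log\log\big(e^e+1/|\mu-q|\big).$$

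**Theorem 1 (non-asymptotic upper bound).** Let $M\ge1$ and $L\ge1$, and let $m\ge16d^2$ be an integer or $\infty$. There is a deterministic scheme with the following properties for all $\mu\in\mathcal P$ and all $i$.

- (a) Under every hypothesis, each empty location is output with probability at most $e^{-L}/M$.
- (b) $E_0N\le M(m+C\sqrt m)$.
- (c) $\beta(\mu)\le \exp(-mJ+\sqrt m)$, read as $0$ if $m=\infty$.
- (d) If $J\sqrt m\ge2$, then
$$I\,E_{i,\mu}N\le L+\tfrac d2\log L+\lambda+C\log\lambda+CM.$$

Thus one scheme attains both exponents in (1), $I$ and $J/M$, for every $\mu$. In [1] it is concluded that knowledge of $\mu$ helps only in detecting a missing target. If misses and false alarms are counted separately, it does not help there either, to first order.

**Theorem 2 (Kraft inequality for search).** Let $M\ge1$ and $L\ge L_0$. For any scheme with $P_0(\delta\ne0)\le e^{-L}$, put
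$$\mathcal D=\{\mu\in\mathcal P:\max_iP_{i,\mu}(\delta\ne i)\le1/L\},\qquad r(\mu)=I\bar n(\mu)-L-\tfrac d2\log L-cM.$$
Then
$$\int_{\mathcal D}I(\mu)^{-d/2}\,e^{-(1+C_1/L)\,r(\mu)}\,d\mu\le C.$$

Since $I$ is bounded, the set $\{\mu\in\mathcal D:r(\mu)\le-t\}$ has measure at most $Ce^{-t}$ for $t\ge0$. So the terms $L$, $\frac d2\log L$ and $\Theta(M)$ are all necessary, and they add.

The integral of $I^{-d/2}e^{-\lambda}$ diverges at $q$. Hence if $\mathcal D=\mathcal P$, as when $m=\infty$, then $r(\mu)\ge\lambda(\mu)/(1+C_1/L)$ at points arbitrarily close to $q$. So the coefficient of $\lambda$ in (d) is sharp up to $O(1/L)$.

In the criterion of [1], these theorems give the following.

**Corollary 3.** Fix $M$.

- (i) For every nondecreasing $\omega\to\infty$ there is a sequence of schemes such that, for every $\mu\in\mathcal P$ and every $i$, we have $L_\mu\to\infty$, eventually $E_0N\le L_\mu\,\omega(L_\mu)$, and
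$$I\,E_{i,\mu}N\le L_\mu+\tfrac d2\log L_\mu+O(1).$$

Conversely, consider any sequence of schemes with $L_\mu\to\infty$ for all $\mu\in\mathcal P$.

- (ii) For almost every $\mu$, $\ \limsup\,[I\bar n(\mu)-L_\mu-\frac d2\log L_\mu]>-\infty$.
- (iii) If $I\bar n(\mu)\le(1+o(1))L_\mu$ for all $\mu$, then $E_0N/L_\mu\to\infty$ for all $\mu$.

The $O(1)$ term can be traded between different target laws, so we determine it on average. Let $\rho$ be a continuous probability density with compact support $K\subset\mathcal P$. Define the $t$-step search cost
$$R_t(\rho)=\min\ \frac1M\sum_i\int I(\mu)\,E_{i,\mu}\#\{u\le t:U_u\ne i\}\,\rho(\mu)\,d\mu .$$
The minimum is over the finitely many deterministic $t$-step sampling rules; randomization cannot lower it. Clearly $R_t$ is nondecreasing in $t$.

For almost every $\mu$, the log-likelihood-ratio walk of $\mu$ against $q$ has, under $\mu$, a limiting overshoot $O$ over high levels (see Section 6). Put
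$$\kappa(\mu)=E\,O,\qquad\gamma(\mu)=E\,e^{-O},\qquad\Psi(\mu)=-\tfrac d2\log(2\pi eI)-\tfrac12\sum_y\log\mu_y .$$

**Theorem 4 (exact constant).** Fix $M$ and $\rho$. The limit $R(\rho)=\lim_tR_t(\rho)$ is finite, and $R(\rho)-R_t(\rho)=O(t^{-1/2})$. As $L\to\infty$, the infimum of $\int I\bar n\rho\,d\mu$ over schemes with $\sup_KP_{\max}\le e^{-L}$ equals
$$L+\tfrac d2\log L+\log M+R(\rho)+\int(\Psi+\kappa+\log\gamma-\log\rho)\,\rho\,d\mu+o(1).$$
For each $\varepsilon>0$, this value is attained within $\varepsilon$ by schemes that also satisfy Corollary 3(i) on all of $\mathcal P$.

Finally we treat the absent target. Let $\mathcal S\subset\mathcal P$ be nonempty. Call $g:\mathcal S\to\mathbb R$ *attainable* if there are schemes indexed by $m\to\infty$ with $\sqrt m\,P_0(\delta\ne0)\to0$, with $E_0N\le Mm+o(\sqrt m)$, and with
$$\beta(\mu)\le\exp\{-J(\mu)\,[m-g(\mu)\sqrt m-o(\sqrt m)]\}\quad\text{for each }\mu\in\mathcal S.$$
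Let $Z\sim\mathcal N(0,\operatorname{diag}q-qq^{\top})$, and define the vector $a_\mu(y)=\log(\mu_y/q_y)/J(\mu)$.

**Theorem 5 (exact second-order region for misses).** Fix $M$. A function $g$ is attainable if and only if
$$E\,\sup_{\mu\in\mathcal S}\big(\langle a_\mu,Z\rangle-g(\mu)\big)\le0.$$
If $\mathcal S$ has at least two elements, every attainable $g$ is strictly positive everywhere.

For example, the best constant $g$ is the Gaussian width $E\sup_{\mathcal S}\langle a_\mu,Z\rangle$, when this is finite. By Theorem 1, an attainable $g$ exists on all of $\mathcal P$. Universality therefore costs order $\log L$ samples when the target is present, and order $\sqrt m$ samples per location when it is absent.

**Credit for methods.** Mixture stopping rules and their expansion come from [15, 16], and the weight $\rho/\gamma$ follows [7, 19]. Theorem 2 is inspired by Rissanen's coding bound [17] and uses an averaging argument as in [21]. Leaving unpromising locations quickly is the idea of quickest search [18].

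## 3. Notation

Put $q_*=\min_yq_y$, $b=\log(1/q_*)$ and $\Delta=|\mu-q|$. We use the standard inequalities
$$\tfrac12|\nu-\nu'|^2\le D(\nu\|\nu')\le\sum_y(\nu_y-\nu'_y)^2/\nu'_y .\tag{2}$$
They give $\Delta^2/2\le I\le\Delta^2/q_*\le2J/q_*$.

Give each location an independent i.i.d. stream, which the scheme reads in order. For a single stream $X_1,X_2,\dots$, write $P_\mu$ or $P_q$ for its law and $\hat p_n$ for its empirical distribution. Put
$$\ell_n=\ell_n(\mu)=\sum_{u\le n}\log\frac{\mu(X_u)}{q(X_u)},\qquad S_n=n(\hat p_n-q).$$
For a stopping time $T$ and an $\mathcal F_T$-measurable $F\ge0$,
$$E_\mu[F;T<\infty]=E_q[Fe^{\ell_T};T<\infty].\tag{3}$$
For a weight $w\ge0$ on the simplex, put
$$\Lambda_n=\int e^{\ell_n(\nu)}w(\nu)\,d\nu,\qquad\tau_A=\inf\{n\ge1:\log\Lambda_n>A\}.$$
Ville's inequality gives $P_q(\tau_A<\infty)\le e^{-A}\int w$.

**Reduction to one stream.** In the lower bounds we fix $i$. Let $\mathcal F_n$ be generated by the first $n$ entries of stream $i$, all other streams, and the scheme's randomization. Then $N_i$ is a stopping time and $\delta$ is $\mathcal F_{N_i}$-measurable. The laws $P_0$ and $P_{i,\mu}$ play the roles of $P_q$ and $P_\mu$, and (3) applies.

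## 4. The scheme and proof of Theorem 1

The scheme combines a detection rule, a clearing rule and a visiting schedule.

**Lemma 6 (detection).** There is a probability density $w$ such that, for all $A\ge1$ and $\mu\in\mathcal P$,
$$I\,E_\mu\tau_A\le A+\tfrac d2\log(A+\lambda)+\lambda+2\log\lambda+C.$$

*Proof.* Take
$$w(\nu)\propto|\nu-q|^{-d}\,e^{-\lambda(\nu)}\lambda(\nu)^{-2}\prod_y\nu_y^{-1/2}.$$
This is integrable at the boundary of the simplex. It is integrable at $q$ because $\int_0 dx/(x\log\frac1x\,(\log\log\frac1x)^2)$ converges at $0$.

Let $y^*$ be a most likely letter under $\mu$. Put $\eta=c_0\Delta/\sqrt{A+\lambda}$, where $c_0=c_0(d)$ is small, and let
$$\mathcal B=\{\nu:\sqrt{\mu_y}\le\sqrt{\nu_y}\le\sqrt{\mu_y}+\eta\ \text{ for all }y\ne y^*\}.$$
On $\mathcal B$ we have $0\le\nu_y-\mu_y\le3\eta$ and $(\nu_y-\mu_y)^2/\nu_y\le4\eta^2$ for $y\ne y^*$. For small $c_0$ it follows that $\nu_{y^*}\ge1/(2d+2)$ and $|\nu-\mu|\le\Delta/2$. By (2),
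$$D(\mu\|\nu)\le(4d+18d^2(d+1))\,\eta^2\le\frac I{2(A+\lambda)} .$$
Also $\int_{\mathcal B}\prod_{y\neq y^*}\nu_y^{-1/2}d\nu=(2\eta)^d$, and $\Delta/2\le|\nu-q|\le3\Delta/2$ on $\mathcal B$. Hence
$$H:=-\log\int_{\mathcal B}w\le\tfrac d2\log(A+\lambda)+\lambda+2\log\lambda+C .$$

Let $\bar\ell_n$ be the $w$-average of $\ell_n(\nu)$ over $\mathcal B$. Jensen's inequality gives $\log\Lambda_n\ge\bar\ell_n-H$. Under $P_\mu$, $\bar\ell_n$ is a random walk with steps at most $b$ and drift at least $I(1-\frac1{2(A+\lambda)})$. Wald's identity for its first passage over $A+H$ gives
$$I\,E_\mu\tau_A\le(A+H+b)\Big(1+\frac1{A+\lambda}\Big)\le A+H+C.\qquad∎$$

The clearing rule deletes $m$ perfectly typical pseudo-observations and tests the remainder for fit to $q$. For $n>m$ let $p_n^\circ=(n\hat p_n-mq)/(n-m)$, and put
$$\sigma=\inf\{n>m:\ p_n^\circ\ge0\text{ and }(n-m)D(p_n^\circ\|q)\le\sqrt m\}.$$
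If $m=\infty$, put $\sigma=\infty$.

**Lemma 7 (clearing).** For $16d^2\le m<\infty$ and $\mu\in\mathcal P$,
$$P_\mu(\sigma<\infty)\le e^{-mJ+\sqrt m},\qquad E_q\sigma\le m+C\sqrt m .$$

*Proof.* At $n=\sigma$,
$$\ell_n+mJ=(n-m)\sum_yp_n^\circ(y)\log\frac{\mu_y}{q_y}\le(n-m)D(p_n^\circ\|q)\le\sqrt m .$$
So (3) gives the first claim.

Let $\|z\|^2=\sum_yz_y^2/q_y$, and note that $p_n^\circ=q+S_n/(n-m)$. If $p_n^\circ$ has a negative entry, then $n-m<\|S_n\|/\sqrt{q_*}$. Otherwise (2) gives $(n-m)D(p_n^\circ\|q)\le\|S_n\|^2/(n-m)$. So for every $n<\sigma$,
$$n-m\le\|S_n\|^2/\sqrt m+\|S_n\|/\sqrt{q_*}.$$
Apply this at $n=T-1$, where $T=\sigma\wedge t$. We have $\|S_{T-1}\|\le\|S_T\|+C$, and Wald's second identity gives $E_q\|S_T\|^2=d\,E_qT$. Therefore
$$E_qT\le m+\frac{2d}{\sqrt m}E_qT+C\sqrt{E_qT}.$$
Since $2d/\sqrt m\le\frac12$, this gives first $E_qT\le Cm$ and then $E_qT\le m+C\sqrt m$. Let $t\to\infty$. ∎

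**The scheme.** Given single-stream stopping rules $\tau$ and $\sigma$, let $\tau^{(j)}$ and $\sigma^{(j)}$ be their values on stream $j$.

- A *visit of scale $s$* takes new samples at one location. It ends at the first $n\ge s$ for which the empirical law of these $n$ new samples is within distance $s^{-1/2}$ of $q$.
- In round $k=0,1,\dots$, each uncleared location in turn receives a visit of scale $2^k$.
- When the total number of samples at $j$ reaches $\tau^{(j)}$, stop and output $j$.
- Otherwise, when that number reaches $\sigma^{(j)}$, location $j$ is *cleared* and is never sampled again.
- When all locations are cleared, stop and output $0$.

Under $P_{i,\mu}$, let $W$ be the number of samples taken away from $i$ while $i$ is uncleared.

**Lemma 8 (visits).** A visit of scale $s$ to an empty location has mean length at most $Cs$. A visit of scale $s$ to the target ends by its own rule with probability at most $4/(s\Delta^2)$. Consequently $E_{i,\mu}W\le CM/I$ for any $\tau$ and $\sigma$.

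*Proof.* Since $E_q|\hat p_n-q|^4\le C/n^2$, the mean length at an empty location is at most $s+\sum_{n\ge s}Cs^2/n^2\le Cs$.

For the second claim we may assume $s\Delta^2\ge4$. Ending the visit then requires $\sup_{n\ge s}|\hat p_n-\mu|\ge\Delta/2$. Apply Doob's inequality to the reverse martingale $\hat p_n-\mu$, using $E_\mu|\hat p_s-\mu|^2\le1/s$.

Let $k_0$ be least with $2^{k_0}\ge16/\Delta^2$. Visits use new samples, so round $k$ begins with $i$ uncleared with probability at most $4^{-(k-k_0)^+}$. Hence
$$E_{i,\mu}W\le CM\sum_k2^k4^{-(k-k_0)^+}\le CM2^{k_0}\le CM/I.\qquad∎$$

**Proof of Theorem 1.** For any $\tau$ and $\sigma$, the output $j\ge1$ requires $\tau^{(j)}<\infty$. Stopping with output $0$ requires $\sigma^{(i)}<\infty$ for every $i$. Moreover,
$$N\le\sum_j\sigma^{(j)},\qquad N\le\tau^{(i)}+W+\mathbf 1\{\sigma^{(i)}<\infty\}\sum_{j\ne i}\sigma^{(j)}.$$
By independence of the streams, with the convention $0\cdot\infty=0$,
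$$E_0N\le M\,E_q\sigma,\qquad E_{i,\mu}N\le E_\mu\tau+E_{i,\mu}W+M\,P_\mu(\sigma<\infty)\,E_q\sigma .\tag{4}$$

Use Lemma 6 with $A=L+\log M$, together with Lemmas 7 and 8. Then $N<\infty$ almost surely under $P_{i,\mu}$, and (a), (b) and (c) follow.

If $J\sqrt m\ge2$ and $m<\infty$, then $I$ times the last term of (4) is at most $CM\,mJe^{-mJ/2}\le CM$. Finally, $A+\lambda\le L\lambda(2+\log M)$. This gives (d). ∎

## 5. Proofs of Theorem 2 and Corollary 3

**Step 1: samples at the target.** Fix $i$, and put $T=N_i$ and $x_i=x_i(\mu)=I\,E_\mu T$. Consider $\mu\in\mathcal D$ with $x_i<\infty$. Let
$$k=q_*L/(8I),\qquad G=\{\delta=i,\ T\ge k\}.$$
We have $E_\mu e^{\ell_1}\le1+\Delta^2/q_*\le e^{2I/q_*}$. Doob's inequality for the submartingale $e^{\ell_n}$ gives
$$P_\mu\big(\max_{n\le k}\ell_n\ge L/2\big)\le e^{-L/4}.$$
By (3), $P_\mu(\delta=i,\ \ell_T<L/2)\le e^{-L/2}$. Hence $p:=P_\mu(G)\ge1-2/L$ if $L_0$ is large.

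Let $f(\mu)=T^{d/2}\exp(-T|\hat p_T-\mu|^2)$, with $f=0$ if $T=0$. For every outcome with $T<\infty$ we have $\int f\,d\mu\le\pi^{d/2}$. By (3),
$$\pi^{d/2}e^{-L}\ge\int E_q[f(\mu);\delta=i]\,d\mu\ge\int_{\mathcal D}E_\mu[f(\mu)e^{-\ell_T};G]\,d\mu .$$
By Jensen's inequality conditionally on $G$, the last integrand is at least
$$p\,k^{d/2}\exp\Big(-\tfrac1pE_\mu\big[\ell_T+T|\hat p_T-\mu|^2;G\big]\Big).$$
Since $E_\mu\ell_T=x_i$ and $E_\mu\ell_T^-\le E_\mu e^{-\ell_T}\le1$, we have $E_\mu[\ell_T;G]\le x_i+1$. Wald's second identity gives
$$E_\mu[T|\hat p_T-\mu|^2;G]\le\frac{E_\mu|T(\hat p_T-\mu)|^2}{k}\le\frac{E_\mu T}{k}=\frac{8x_i}{q_*L}.$$
Therefore
$$\int_{\mathcal D}(L/I)^{d/2}e^{-(1+C_1/L)x_i}\,d\mu\le Ce^{-L}.\tag{5}$$
By convexity, (5) also holds with $x_i$ replaced by $\bar x=\frac1M\sum_ix_i$.

**Step 2: samples elsewhere.** We show that for $\mu\in\mathcal D$,
$$I\bar n\ge\bar x+cM-C.\tag{6}$$
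This is trivial for $M=1$, so let $M\ge2$.

Put $t=\lfloor M/(32\min(J,1))\rfloor$, and let $N_i^t$ count the samples at $i$ up to time $N\wedge t$. Let $v_i$ be the total variation distance between $P_0$ and $P_{i,\mu}$ on the history up to that time.

The chain rule and Pinsker's inequality give $v_i\le(J\,E_0N_i^t/2)^{1/2}$. The two runs can be coupled to agree until $i$ is sampled, so also $v_i\le E_0N_i^t$. Since $\sum_iN_i^t\le t$, the average of the $v_i$ is at most $\min(\sqrt{Jt/(2M)},\,t/M)\le\frac18$.

All error probabilities are at most $\frac14$, so
$$P_0(N\le t)\le P_0(\delta\ne0)+P_0(N\le t,\ \delta=0)\le\tfrac14+\tfrac14+\tfrac18 .$$
Thus $E_0(N\wedge t)\ge3t/8$, and
$$\frac1M\sum_iE_{i,\mu}\sum_{j\ne i}N_j\ \ge\ \frac1M\sum_i\Big(E_0\sum_{j\ne i}N_j^t-tv_i\Big)\ \ge\ \Big(1-\frac1M\Big)\frac{3t}8-\frac t8\ \ge\ \frac t{16}.$$

Finally, $\min(J,1)\le CI$. Indeed, if $\Delta\le q_*/2$ then (2) gives $J\le2\Delta^2/q_*$, and otherwise $I\ge q_*^2/8$. This proves (6).

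By (6), $\bar x\le r(\mu)+L+\frac d2\log L+C$. Substituting this in (5) proves Theorem 2. ∎

**Proof of Corollary 3.** For (i), use Theorem 1 with $m=\lfloor L\omega(L)/(2M)\rfloor$ and let $L\to\infty$. For each $\mu$, eventually $\beta(\mu)\le e^{-L}/M$, and hence $L_\mu\ge L$. Now apply (b) and (d).

For the converses put $L=-\log P_0(\delta\ne0)\ge L_\mu$. By (3), $L$ is eventually finite. If $I\bar n(\mu)\le(1+o(1))L_\mu$, then (1) forces $L\sim L_\mu$.

For (ii), suppose the bracket tends to $-\infty$ at $\mu$. Then $L\sim L_\mu$, so eventually $\mu\in\mathcal D$, and $r(\mu)\to-\infty$. By Theorem 2 and Fatou's lemma, such $\mu$ form a null set.

For (iii), we have $L_\nu\sim L\sim L_\mu$ for all $\nu\in\mathcal P$. So (1) gives $\liminf E_0N/L_\mu\ge M/J(\nu)$. Let $\nu\to q$. ∎

## 6. Proof of Theorem 4

In this section constants may also depend on $M$, $\rho$, $K$ and $w$.

### 6.1 Classical facts

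The walk $\ell_n(\mu)$ is nonarithmetic for almost every $\mu$. Indeed, an arithmetic walk forces a nontrivial integer relation between two of the numbers $\log(\mu_y/q_y)$, and each such relation defines a null set. For nonarithmetic $\mu$ we use three published facts.

**(F1) Nonlinear renewal theorem** (Lai and Siegmund; see [20, Theorem 4.1]). Let $\xi_n$ be adapted and uniformly continuous in probability in Anscombe's sense, with $\xi_n/n\to0$ almost surely. Then the overshoot of $\ell_n+\xi_n$ over a level $A\to\infty$ has the same limit law as that of $\ell_n$.

**(F2) Overshoot formula** [20, Chapters 2–3].
$$\gamma=I^{-1}\exp\Big(-\sum_{n\ge1}\frac1n\sum_{x\in\mathcal Y^n}\min(\mu^n(x),q^n(x))\Big).$$
The inner sum is at most $(\sum_y\sqrt{\mu_yq_y})^n$. So the formula extends $\gamma$ to a positive continuous function on $\mathcal P$.

**(F3) Optimality of the one-sided test** (Lorden [19]; see also [7, §2.1]). For small $z>0$, the quantity $P_q(T<\infty)+zE_\mu T$ is minimized over stopping times by the first $n$ with $e^{\ell_n}\ge\gamma I/z$.

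Put $\phi(y)=y+e^{-y}-1\ge0$. Let $V(y)=\inf_TE_\mu\phi(y+\ell_T)$, over stopping times with finite mean under $\mu$. By (3) and Wald's identity,
$$E_\mu\phi(y+\ell_T)=y-1+I\,E_\mu T+e^{-y}P_q(T<\infty).$$
By (F3) with $z=Ie^y$, it is optimal to stop once $y+\ell_n\ge\log\gamma$. Overshoots are bounded, so
$$V(y)\to E\,\phi(\log\gamma+O)=\kappa+\log\gamma\qquad(y\to-\infty).\tag{7}$$

### 6.2 Mixture rules

**Lemma 9.** Let $w$ be continuous and positive on the closed simplex, and let $K\subset\mathcal P$ be any compact set. Write $\tau=\tau_A$, $\xi_n=\log\Lambda_n-\ell_n(\mu)$ and $O_A=\log\Lambda_\tau-A$. For large $A$ the following hold.

- (i) $0<O_A\le b$, and $P_\mu(\tau>n)\le e^{-cn}$ for $n\ge CA$ and $\mu\in K$.
- (ii) $E_\mu\xi_\tau+\frac d2\log A$ is bounded uniformly on $K$, and tends to $\log w(\mu)-\Psi(\mu)$.
- (iii) For almost every $\mu$, $E_\mu O_A\to\kappa$ and $E_\mu e^{-O_A}\to\gamma$.

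*Proof.* Let $Q_n=n\sum_y(\hat p_n(y)-\mu_y)^2/\mu_y$. We have
$$e^{\xi_n}=e^{nD(\hat p_n\|\mu)}\int e^{-nD(\hat p_n\|\nu)}w(\nu)\,d\nu .\tag{8}$$
For all $n\ge1$, all data and all $\mu\in K$,
$$-C\le\xi_n+\tfrac d2\log n\le Q_n+C.\tag{9}$$
The upper bound follows from (8) and (2). For the lower bound, restrict the mixture to the ball $|\nu-\mu|\le c/\sqrt n$ and bound $w$ below by a constant. Then apply Jensen's inequality for the uniform law on the ball. Since $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$, and the linear term averages to zero, each $\log(\nu_y/\mu_y)$ has average at least $-C/n$.

Apply Laplace's method to (8). The Fisher information has determinant $1/\prod_y\mu_y$, and the law of the iterated logarithm gives $nD(\hat p_n\|\mu)-Q_n/2\to0$. Thus, $P_\mu$-almost surely,
$$\xi_n+\tfrac d2\log n=\tfrac12Q_n+\tfrac d2\log2\pi+\tfrac12\sum_y\log\mu_y+\log w(\mu)+o(1).\tag{10}$$

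The increments of $\log\Lambda_n$ are at most $b$, so $O_A\le b$ and $\tau\ge cA$. By (9), the event $\tau>n\ge CA$ implies $\ell_n\le nI/2$. Hoeffding's inequality now gives (i).

It follows that $\tau/A$ is bounded below and uniformly integrable. By (10), $\tau/A\to1/I$ almost surely. So $E_\mu\log(\tau/A)$ is bounded on $K$ and tends to $-\log I$.

Anscombe's theorem gives $Q_\tau\Rightarrow\chi^2_d$, and Wald's second identity gives $E_\mu[\tau Q_\tau]=d\,E_\mu\tau$. The nonnegative variables $\tau Q_\tau/A$ thus converge in law to $\chi_d^2/I$, and their means converge to $d/I$. Hence they are uniformly integrable. So is $Q_\tau\le C\tau Q_\tau/A$, and its mean is bounded on $K$. Taking expectations in (9) and (10) at time $\tau$ proves (ii).

Finally, $Q_n$ is a quadratic form in normalized i.i.d. sums, so it is uniformly continuous in probability [20, §1.3]. So are $\log n$ and every almost surely convergent sequence. By (10), $\xi_n$ satisfies the hypotheses of (F1). Bounded convergence gives (iii). ∎

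### 6.3 The search constant

For a quantity $F=F(i,\mu)$ write $\langle F\rangle=\frac1M\sum_i\int IF\rho\,d\mu$. Lemma 8 with $\tau=\sigma=\infty$ gives $R_t\le C$. Hence $R=R(\rho)<\infty$.

Take a rule attaining $R_t$. Some $u\le t$ has $\langle P_{i,\mu}(U_u\ne i)\rangle\le R/t$. Modify the schedule of Section 4 as follows:

1. Follow this rule for $u-1$ steps.
2. Make one visit of scale $s=\lceil\sqrt t\rceil$ to $U_u$.
3. Start the rounds.

The rules $\tau$ and $\sigma$ still use all samples at a location, and we take $m>t$. The bounds (4) remain valid.

By Lemma 8, the rounds start with $i$ uncleared with probability at most $P_{i,\mu}(U_u\ne i)+4/(s\Delta^2)$. That lemma also applies conditionally on the history before the rounds, since its proof uses only new samples. As $\Delta$ is bounded below on $K$,
$$\langle E_{i,\mu}W\rangle\le R_t+Cs\frac Rt+C\Big(\frac Rt+\frac1s\Big)\le R_t+Ct^{-1/2}.\tag{11}$$
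With $\tau=\sigma=\infty$ this proves $R\le R_t+Ct^{-1/2}$. For every $\mu\in\mathcal P$ we also have $E_{i,\mu}W\le t+Cs+C/I$.

### 6.4 Upper bound

Fix $\varepsilon>0$, and choose $t$ so that (11) is at most $R+\varepsilon$. Use the modified schedule, with $\sigma$ from Lemma 7 and $\tau=\tau_A$, where
$$m=\lfloor L\omega(L)/(2M)\rfloor,\qquad w=\rho/\gamma+\varepsilon,\qquad A=L+\log M+\varepsilon .$$
The simplex has measure at most $1$. So (3) and Lemma 9(iii) give
$$e^AP_q(\tau<\infty)=\int w(\nu)\,E_\nu e^{-O_A}\,d\nu\to\int w\gamma\le1+\varepsilon<e^\varepsilon .$$
Hence $P_q(\tau<\infty)\le e^{-L}/M$ for large $L$.

By Lemma 7, on any compact subset of $\mathcal P$ we eventually have $\beta\le e^{-L}/M$, and so $P_{\max}\le e^{-L}$. The last term of (4) tends to $0$ uniformly on such a set.

Wald's identity gives $I\,E_\mu\tau=A+E_\mu O_A-E_\mu\xi_\tau$. With (4) and Lemma 9, this proves the bounds of Corollary 3(i) for these schemes. By bounded convergence it also gives
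$$\int I\bar n\rho\le L+\tfrac d2\log L+\log M+R+2\varepsilon+\int(\kappa+\Psi-\log w)\rho+o(1).$$
Since $-\log w\le\log\gamma-\log\rho$ and $\varepsilon$ is arbitrary, the upper bound follows.

### 6.5 Lower bound

Consider schemes with $\sup_KP_{\max}\le e^{-L}$ and finite cost. Integrals against $\rho$ are taken over $\{\rho>0\}$.

**Samples away from the target.** Fix $t$. By (3), $P_{i,\mu}(N<t)\le e^{-L}(1+e^{bt})$ on $K$. Continuing the sampling rule arbitrarily after $N$ shows that $\langle E_{i,\mu}\sum_{j\ne i}N_j\rangle\ge R_t-o(1)$. Since $t$ is arbitrary,
$$\Big\langle E_{i,\mu}\sum_{j\ne i}N_j\Big\rangle\ge R-o(1).\tag{12}$$

**Reduction to a test of power one.** Fix $i$ and put $T=N_i$. Take $w\equiv1$, $k=\tau_{L-\sqrt L}$ and $G=\{\delta=i,\ T\ge k\}$. By (3),
$$\int P_\mu(\delta=i,\ T<k)\,d\mu=E_q[\Lambda_T;\ \delta=i,\ T<k]\le e^{-\sqrt L}.$$
So $\int P_\mu(G^c)\rho\,d\mu\le Ce^{-\sqrt L}$.

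Define a stopping time $T_i'\ge k$ as follows. On $G$, let $T'_i=T$. On $G^c$, wait until time $T\vee k$ and then run a new copy of $\tau_{2L}$ on the later entries of the stream. Ville's inequality gives
$$P_q(T_i'<\infty)\le P_0(\delta=i)+e^{-2L}.$$
By Lemma 9(i), uniformly on $K$,
$$E_\mu T_i'\le E_\mu T+E_\mu[k;G^c]+P_\mu(G^c)\,E_\mu\tau_{2L}\le E_\mu T+CL\,P_\mu(G^c)+o(1).$$
Hence
$$\langle E_{i,\mu}N_i\rangle\ge\langle E_{i,\mu}T_i'\rangle-o(1).\tag{13}$$

**The cost of this test.** Put $h(\mu)=L+\log M-\log\rho(\mu)$ and, on stream $i$,
$$Y_i=\log\Lambda_k+\ell_{T_i'}-\ell_k-h(\mu).$$
Neither $k$ nor $T_i'$ depends on $\mu$, and $\int e^{\ell_k(\mu)}d\mu=\Lambda_k$. So (3) gives
$$\int E_\mu e^{-Y_i}\rho\,d\mu\le Me^L\,E_q\Big[\Lambda_k^{-1}\int e^{\ell_k(\mu)}d\mu;\ T_i'<\infty\Big]=Me^LP_q(T_i'<\infty).$$
The average of the right side over $i$ is at most $1+Me^{-L}$.

Wald's identity and the definition of $\phi$ give
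$$I\,E_\mu T_i'=h(\mu)-E_\mu\xi_k+E_\mu\phi(Y_i)+1-E_\mu e^{-Y_i}.\tag{14}$$
Conditioning on $\mathcal F_k$ shows that $E_\mu\phi(Y_i)\ge E_\mu V(\log\Lambda_k-h(\mu))$. The argument of $V$ is at most $-\sqrt L+b+\log\rho(\mu)$, which tends to $-\infty$. By (7), $\liminf E_\mu\phi(Y_i)\ge\kappa+\log\gamma$ for almost every $\mu$.

Integrate (14) against $\rho$ and average over $i$. Apply Fatou's lemma to the nonnegative term $\phi$, and Lemma 9(ii) to $\xi_k$. This yields
$$\langle E_{i,\mu}T_i'\rangle\ge L+\tfrac d2\log L+\log M+\int(\Psi+\kappa+\log\gamma-\log\rho)\rho-o(1).$$
Together with (12) and (13), this completes the proof. ∎

## 7. Proof of Theorem 5

For $F\subset\mathcal S$ put $h_F(z)=\sup_{\mu\in F}(\langle a_\mu,z\rangle-g(\mu))$. A supremum of continuous functions on Euclidean space equals the supremum of a countable subfamily. By monotone convergence, $Eh_{\mathcal S}(Z)$ is therefore the supremum of $Eh_F(Z)$ over finite nonempty $F$. We use the identity
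$$\ell_n(\mu)=J(\mu)\big(\langle a_\mu,S_n\rangle-n\big).\tag{15}$$

**Sufficiency.** Assume $Eh_{\mathcal S}(Z)\le0$. Let $F=\{\mu\in\mathcal S:|a_\mu|\le B\}$, with $B$ large enough that $F\ne\emptyset$. Then $h_F\le h_{\mathcal S}$ is finite at some point. Hence it is finite everywhere and $B$-Lipschitz. Define the clearing rule
$$\sigma=\inf\{n\ge1:\ n\ge m+\sqrt m\,h_F(S_n/\sqrt m)\}.$$
By (15) and (3), for every $\mu\in F$,
$$P_\mu(\sigma<\infty)\le\exp\{-J(\mu)[m-g(\mu)\sqrt m]\}.\tag{16}$$

Let $\zeta=(\sigma-m)/\sqrt m$. For real $t$ with $n=\lfloor m+t\sqrt m\rfloor\ge1$,
$$P_q(\zeta>t)\le P_q\big(h_F(S_n/\sqrt m)>t-m^{-1/2}\big).$$
By the central limit theorem, the limit superior of the right side is at most $P(h_F(Z)\ge t)$. For $t\ge2|h_F(0)|+2$, a fourth-moment bound shows that the right side is at most $CB^4n^2/(m^2t^4)\le CB^4/t^2$, uniformly in $m$.

For each $A>0$ we have $E_q\zeta\le-A+\int_{-A}^\infty P_q(\zeta>t)\,dt$. The reverse Fatou lemma gives $\limsup_mE_q\zeta\le E\max(h_F(Z),-A)$. Letting $A\to\infty$,
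$$\limsup_mE_q\zeta\le Eh_F(Z)\le0 .$$

Now let $B=B(m)\to\infty$ slowly enough that $E_q\sigma\le m+o(\sqrt m)$ still holds. Each $\mu\in\mathcal S$ eventually lies in $F$. Use this $\sigma$ in the scheme of Section 4, with any $L$ such that $\sqrt m\,e^{-L}\to0$. By (4) and (16), $g$ is attainable.

**Necessity.** Let $g$ be attainable. For each $m$ choose $i$ such that $T=N_i$ has $E_0T\le m+o(\sqrt m)$. Fix a finite nonempty $F\subset\mathcal S$ and $\varepsilon>0$. Put
$$\Gamma_\mu=\ell_T(\mu)+J(\mu)\,[m-(g(\mu)+\varepsilon)\sqrt m].$$
For large $m$ and all $\mu\in F$, (3) gives $E_0[e^{\Gamma_\mu};\delta=0]\le1$. Hence $E_0[\Gamma_\mu^+;\delta=0]\le1$. By (15),
$$T\ge m+\sqrt m\,\big(h_F(S_T/\sqrt m)-\varepsilon\big)-\sum_{\mu\in F}\Gamma_\mu^+/J(\mu).\tag{17}$$

Wald's second identity gives $E_0|S_T|^2\le E_0T=O(m)$. So $h_F(S_T/\sqrt m)$ is bounded in $L^2$. Since $P_0(\delta=0)\to1$, (17) implies $E_0(1-T/m)^+\to0$. Together with $E_0T/m\le1+o(1)$, this gives $T/m\to1$ in $L^1$.

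Anscombe's theorem now gives $S_T/\sqrt m\Rightarrow Z$. The $L^2$ bound then yields
$$E_0[h_F(S_T/\sqrt m);\delta=0]\to Eh_F(Z).$$
Take expectations in (17) on the event $\{\delta=0\}$, and use $m\,P_0(\delta\ne0)=o(\sqrt m)$. This gives
$$m+o(\sqrt m)\ge m+\sqrt m\,\big(Eh_F(Z)-\varepsilon\big)-o(\sqrt m).$$
Since $\varepsilon$ and $F$ are arbitrary, $Eh_{\mathcal S}(Z)\le0$.

**Strict positivity.** Taking $F=\{\mu\}$ shows that $g(\mu)\ge0$. Suppose $g(\mu)=0$. Then $h_{\mathcal S}(Z)\ge\langle a_\mu,Z\rangle$, and the right side has mean zero. So equality holds almost surely.

For any $\nu\in\mathcal S$, the Gaussian variable $\langle a_\nu-a_\mu,Z\rangle$ is therefore bounded above, and hence has variance zero. Thus $a_\nu-a_\mu$ is constant on $\mathcal Y$. Both vectors have $q$-mean $-1$, so $a_\nu=a_\mu$.

The strictly convex function $s\mapsto\sum_yq_ye^{sa_\mu(y)}-1$ then vanishes at $0$, $J(\mu)$ and $J(\nu)$. Hence $J(\mu)=J(\nu)$, and so $\nu=\mu$. Thus $g(\mu)=0$ is possible only when $\mathcal S=\{\mu\}$. ∎
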